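\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\xib}{\bm{\xi}}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rank}{Rank}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Threshold asymptotics for a Dirac-type operator]{A Short Proof of the Threshold Asymptotics for a Dirac-type Operator on $\Z^2$}
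\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miranda, Parra and Raikov showed that the spectral shift function of a Dirac-type operator on $\Z^2$, perturbed by a decaying potential of fixed sign, can be unbounded only at the energy of the flat band, and they found its leading term there. We give a short, elementary proof of both results. A single scaling argument shows that the non-constant bands contribute a bounded amount at every threshold. The flat band is parametrized by a difference operator, so that its contribution can be counted by cutting $\Z^2$ into squares. The proof needs no symbol estimates on the potential, and it improves a logarithmic bound in the original theorem to $O(1)$.
\end{abstract}

\maketitle

\section{Introduction and main results}

We first describe the operators. A cochain on the square lattice consists of a function on the vertices and an antisymmetric function on the oriented edges. We record its values at the vertex $\mu\in\Z^2$ and at the edges $(\mu,\mu+\delta_1)$, $(\mu,\mu+\delta_2)$, where $\delta_1=(1,0)$ and $\delta_2=(0,1)$. This identifies the square-summable cochains with
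\[
\mathcal H=\ell^2(\Z^2)\oplus\ell^2(\Z^2;\CC^2)=\ell^2(\Z^2;\CC^3).
\]
For a mass $m\ge0$, the Dirac-type operator of \cite{Pa17,MPR23} is
\[
H_0=\begin{pmatrix}m&d^*\\ d&-m\end{pmatrix},\qquad
(df)(\mu)=\bigl(f(\mu+\delta_1)-f(\mu),\ f(\mu+\delta_2)-f(\mu)\bigr).
\]
Its spectrum is $[-\sqrt{m^2+8},-m]\cup[m,\sqrt{m^2+8}]$, and its thresholds form the set
\[
\mathcal T=\bigl\{\pm m,\ \pm\sqrt{m^2+4},\ \pm\sqrt{m^2+8}\bigr\}.
\]
At the threshold $-m$ a flat band touches a non-constant band, or two of them if $m=0$.

Let $V$ be multiplication by $\diag(v_1,v_2,v_3)$, where each $v_j:\Z^2\to[0,\infty)$ is summable. Thus $v_1$ is the potential on the vertices, and $v_2$, $v_3$ are the potentials on the horizontal and vertical edges. Put $H_\pm=H_0\pm V$. The spectral shift function (SSF) $\xib(\cdot;H_\pm,H_0)\in L^1(\R)$ is determined by Krein's formula \cite[Ch.~8]{Ya92}
\[
\Tr\bigl(\varphi(H_\pm)-\varphi(H_0)\bigr)=\int_\R\xib(\lambda;H_\pm,H_0)\varphi'(\lambda)\,\dd\lambda,\qquad\varphi\in C_0^\infty(\R).
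\]
As in \cite{MPR23}, pointwise statements refer to Pushnitski's representative \eqref{eq:push}, which is defined for $\lambda\in\R\setminus\mathcal T$.

The behaviour of this function near $\mathcal T$ was determined by Miranda, Parra and Raikov \cite{MPR23}. Their result is a lattice counterpart of the work of Fern\'andez and Raikov on Landau levels \cite{FR04}. Miranda and Parra \cite{MP24} later counted the eigenvalues in the gap $(-m,m)$ for non-summable potentials on $\Z^n$. To our knowledge, \cite{MPR23} contains the only proof of the results on the SSF. Our purpose is to give a simpler one.

\subsection{Main results}

The first hypothesis is that, for some $\beta>0$,
\begin{equation}\label{eq:tail}
\sum_{\langle\mu\rangle>N}v_j(\mu)=O(N^{-2\beta}),\qquad N\to\infty,
\end{equation}
where $\langle\mu\rangle=(1+|\mu|^2)^{1/2}$.

\begin{Theorem}\label{th:bounded}
Let $m\ge0$, $V\ge0$, and let \eqref{eq:tail} hold for $j=1,2,3$. Then $\xib(\cdot;H_\pm,H_0)$ is bounded on $\mathcal K\setminus\mathcal T$ for every compact set $\mathcal K\subset\R\setminus\{-m\}$.
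\end{Theorem}

For the asymptotics at $-m$ we assume that the edge potentials have finite limits
\begin{equation}\label{eq:limit}
\lim_{|\mu|\to\infty}|\mu|^\gamma v_l(\mu)=\Gamma_l,\quad l=2,3,\qquad\text{with }\Gamma_2+\Gamma_3>0.
\end{equation}
With $\TT^2=\R^2/\Z^2$, define
\begin{equation}\label{eq:constant}
\kappa(\xi)=\frac{\Gamma_2\sin^2\pi\xi_2+\Gamma_3\sin^2\pi\xi_1}{\sin^2\pi\xi_1+\sin^2\pi\xi_2},
\qquad
\mathcal C=\pi\int_{\TT^2}\kappa(\xi)^{2/\gamma}\,\dd\xi .
\end{equation}

\begin{Theorem}\label{th:main}
Let $m\ge0$ and $V\ge0$. Assume \eqref{eq:tail} for $j=1$, and \eqref{eq:limit} with $\gamma>2$. Then
\begin{align}
\xib(\lambda;H_-,H_0)&=\begin{cases}
-\mathcal C|\lambda+m|^{-2/\gamma}(1+o(1)),&\lambda\uparrow-m,\\
O(1),&\lambda\downarrow-m,
\end{cases}\label{eq:minus}\\
\xib(\lambda;H_+,H_0)&=\begin{cases}
O(1),&\lambda\uparrow-m,\\
\mathcal C|\lambda+m|^{-2/\gamma}(1+o(1)),&\lambda\downarrow-m.
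\end{cases}\label{eq:plus}
\end{align}
\end{Theorem}

\begin{Remark}
These are the two main theorems of \cite{MPR23}, with two improvements in the second. There, $v_2$ and $v_3$ must also satisfy symbol estimates on their differences of all orders, and the first line of \eqref{eq:plus} reads $O(|\ln|\lambda+m||)$. The constant is the same: it is written there as $\pi\int\Tr(\mathcal A^*\Gamma\mathcal A)^{2/\gamma}$, and the matrix $\mathcal A^*\Gamma\mathcal A$ equals $\diag(\kappa,0)$.
\end{Remark}

\begin{Remark}
We keep the plan of \cite{FR04,MPR23}, which is to reduce the SSF to an eigenvalue counting function and then to count. Both steps become simpler.

The reduction in \cite[Secs.~3--5]{MPR23} parametrizes the level curves of the band functions and estimates principal value integrals, with separate arguments for the different types of threshold. Here it rests on one scaling estimate, Lemma~\ref{le:critical}, which does not distinguish extrema from saddle points, or $m>0$ from $m=0$.

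The counting in \cite[Sec.~6]{MPR23} uses a Cwikel-type estimate in weak Schatten classes, toroidal pseudodifferential operators, and singular value bounds for smooth kernels. The counting in \cite{MP24} follows the same scheme. Here we remove the non-local projection onto the flat band by a substitution. What remains is a nearest-neighbour quadratic form, which is handled with products of sines on squares.

Apart from the formula \eqref{eq:push} that specifies the representative, the only tool from spectral theory is the min-max principle.
\end{Remark}

\begin{Remark}
Several ingredients are borrowed. The use of H\"older continuity and the removal of a finite-rank term at each critical point occur in \cite{MPR23}; the second idea is classical for Schr\"odinger operators in the plane \cite{Si76,St04}. The splitting of the resolvent by the flat band projection $P$, and the effective operator $PVP$, are used in \cite{MP24}. The proof of Corollary~\ref{co:reduction} is a version of \cite[Lemma~2.1]{Pu98}, and Lemma~\ref{le:regular} is the Plemelj--Privalov estimate. Our substitution superposes the eigenfunctions supported on elementary squares exhibited in \cite[Sec.~2.2]{MPR23}; see \cite{KPR26} for the relation between this flat band and the faces of a planar graph. Cutting into squares is the method of Weyl and Courant \cite[Sec.~XIII.15]{RS78}, developed for ratios of differential quadratic forms by Birman and Solomyak \cite{BS80}.
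\end{Remark}

\subsection{Notation and plan of the article}

We write $\mathfrak S_1$ for the trace class on $\mathcal H$ and $\|\cdot\|_1$ for its norm. For $0<\alpha<1$, the norm of $C^\alpha$ is the sum of the supremum norm and the H\"older seminorm. On the torus, $|\xi-\eta|$ denotes the distance. The constant $C$ may change from line to line.

Section~\ref{sec:free} separates the flat band from the other two. Section~\ref{sec:ssf} reduces the SSF to a counting function, by means of a resolvent bound proved in Section~\ref{sec:thresholds}. Section~\ref{sec:count} gives the asymptotics of the counting function, and Section~\ref{sec:proofs} deduces the two theorems.

\section{The unperturbed operator}\label{sec:free}

\subsection{Integral decomposition}

The Fourier transform $\hat f(\xi)=\sum_\mu e^{-2\pi i\xi\cdot\mu}f(\mu)$ turns $H_0$ into multiplication on $L^2(\TT^2;\CC^3)$ by
\[
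h_0=\begin{pmatrix}m&a&b\\ \bar a&-m&0\\ \bar b&0&-m\end{pmatrix},
\qquad a(\xi)=e^{-2\pi i\xi_1}-1,\quad b(\xi)=e^{-2\pi i\xi_2}-1 .
\]
Put $r=|a|^2+|b|^2=4\sin^2\pi\xi_1+4\sin^2\pi\xi_2$. The set of critical points of $r$ is $Z=\{0,\frac12\}^2$, and $\lambda\in\mathcal T$ if and only if $\lambda^2-m^2\in r(Z)=\{0,4,8\}$.

\subsection{The flat band}

The vector $y=(0,b,-a)^{\mathsf T}$ satisfies
\[
|y|^2=r,\qquad h_0y=-my,\qquad h_0^2=m^2+r-yy^* .
\]
For $\xi\neq0$ let $p=yy^*/r$ be the orthogonal projection onto $\CC y$. Since $h_0^2=m^2+r$ on the range of $1-p$,
\begin{equation}\label{eq:resolvent}
(h_0-z)^{-1}=-\frac{p}{z+m}+\frac{(h_0+z)(1-p)}{r+m^2-z^2},\qquad \im z>0.
\end{equation}
Let $P$ be the orthogonal projection in $\mathcal H$ given by $\widehat{Pf}=p\hat f$. Define $J:\ell^2(\Z^2)\to\mathcal H$ by
\begin{equation}\label{eq:J}
J\psi=(0,\nabla_2\psi,-\nabla_1\psi),\qquad(\nabla_i\psi)(\mu)=\psi(\mu-\delta_i)-\psi(\mu).
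\end{equation}
Then $\widehat{J\psi}=y\hat\psi$. Hence $J$ is injective and $\Ker J^*=\Ker P$, so that $\Ran J$ is a dense subspace of $\Ran P$.

\section{SSF representation}\label{sec:ssf}

For a compact self-adjoint operator $A$ and $s>0$, let $n_\pm(s;A)$ be the number of eigenvalues of $\pm A$ greater than $s$. Clearly $n_\pm(s;A)\le\|A\|_1/s$. By the min-max principle, $n_\pm(s;A)$ is the largest dimension of a subspace on which $\pm A-s$ is positive definite. It follows that
\begin{align}
n_\pm(s_1+s_2;A_1+A_2)&\le n_\pm(s_1;A_1)+n_\pm(s_2;A_2),\label{eq:weyl}\\
n_\pm(s;A)&\le n_\pm(s;\Pi A\Pi)+\rank(1-\Pi)\label{eq:compress}
\end{align}
for every orthogonal projection $\Pi$.

Put $G=V^{1/2}$ and $K(z)=G(H_0-z)^{-1}G$. For $0\le V\in\mathfrak S_1$, Pushnitski's theorem \cite[Theorem~1.1]{Pu98} states that for almost every $\lambda$ the norm limit $K(\lambda+i0)$ exists and
\begin{equation}\label{eq:push}
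\xib(\lambda;H_\pm,H_0)=\pm\int_\R n_\mp\bigl(1;\re K(\lambda+i0)+t\im K(\lambda+i0)\bigr)\frac{\dd t}{\pi(1+t^2)} .
\end{equation}
The right-hand side is the representative used in \cite{MPR23} and here.

In this section and the next we assume \eqref{eq:tail} for $j=1,2,3$. Define $E(\xi):\mathcal H\to\CC^3$ by $E(\xi)f=\widehat{Gf}(\xi)$. By the Cauchy--Schwarz inequality, $\|E(\xi)\|^2\le\|V\|_1$. Parseval's identity and \eqref{eq:resolvent} give
\begin{equation}\label{eq:split}
K(z)=-\frac{W}{z+m}+S(z),\qquad W=GPG\ge0,
\end{equation}
where
\begin{equation}\label{eq:S}
S(z)=\int_{\TT^2}\frac{zf_0(\xi)+f_1(\xi)}{r(\xi)-(z^2-m^2)}\,\dd\xi,\qquad f_k=E^*h_0^k(1-p)E .
\end{equation}
From now on, $\Pi$ is the orthogonal projection onto $\bigcap_{\zeta\in Z}\Ker E(\zeta)$. Thus
\begin{equation}\label{eq:Pi}
E(\zeta)\Pi=0\quad\text{for }\zeta\in Z,\qquad\rank(1-\Pi)\le12 .
\end{equation}
The next proposition, proved in Section~\ref{sec:thresholds}, is all we need to know about the non-constant bands.

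\begin{Proposition}\label{pr:lap}
For every $\lambda\in\R\setminus\mathcal T$ the limit $S(\lambda+i0)$ exists in $\mathfrak S_1$, and
\[
\|\Pi S(\lambda+i0)\Pi\|_1\le C\langle\lambda\rangle
\]
with $C$ independent of $\lambda$.
\end{Proposition}

\begin{Corollary}\label{co:reduction}
There is a constant $C$ such that, for all $\lambda\in\R\setminus\mathcal T$ and $\varepsilon\in(0,1)$,
\[
n_\pm\Bigl(1+\varepsilon;\frac{W}{\lambda+m}\Bigr)-\frac{C\langle\lambda\rangle}{\varepsilon}
\le\pm\xib(\lambda;H_\pm,H_0)\le
n_\pm\Bigl(1-\varepsilon;\frac{W}{\lambda+m}\Bigr)+\frac{C\langle\lambda\rangle}{\varepsilon}.
\]
\end{Corollary}

\begin{proof}
Put $X=W/(\lambda+m)$ and $Y_t=\re S(\lambda+i0)+t\im S(\lambda+i0)$. By \eqref{eq:split}, the counting function in \eqref{eq:push} is $n_\pm(1;X-Y_t)$. By \eqref{eq:weyl},
\[
n_\pm(1+\varepsilon;X)-n_\pm(\varepsilon;Y_t)\le n_\pm(1;X-Y_t)\le n_\pm(1-\varepsilon;X)+n_\mp(\varepsilon;Y_t).
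\]
Write $\Pi S(\lambda+i0)\Pi=A+iB$ with $A$, $B$ self-adjoint, and let $b_k$ be the non-zero eigenvalues of $B$. For either sign, \eqref{eq:compress}, \eqref{eq:Pi} and \eqref{eq:weyl} give
\[
n_\pm(\varepsilon;Y_t)\le12+n_\pm(\varepsilon;A+tB)\le12+\frac2\varepsilon\|A\|_1+\#\{k:|tb_k|>\varepsilon/2\}.
\]
The probability measure $\dd t/(\pi(1+t^2))$ gives the set $\{|t|>T\}$ mass at most $1/T$. The integral of the right-hand side is therefore at most $12+2(\|A\|_1+\|B\|_1)/\varepsilon$. By Proposition~\ref{pr:lap}, this is at most $C\langle\lambda\rangle/\varepsilon$.
\end{proof}

\section{Preliminary estimates: all thresholds at once}\label{sec:thresholds}

Fix $0<\alpha<\min\{\beta,1\}$. We begin with Cauchy integrals away from critical points.

\begin{Lemma}\label{le:regular}
Let $\rho$ be a smooth real function on $\Omega=\R^2$ or $\TT^2$, and let $D\subset\Omega$ be a compact set on which $\nabla\rho\ne0$. For $f\in C^\alpha(\Omega;\mathfrak S_1)$ supported in $D$, put $I(w)=\int_\Omega f/(\rho-w)$. Then
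\[
\|I(w)\|_1\le C\|f\|_{C^\alpha},\qquad w\in\CC\setminus\R,
\]
with $C$ independent of $f$ and $w$. Moreover, $I$ extends continuously from each half-plane $\pm\im w>0$ to its closure.
\end{Lemma}

\begin{proof}
Cover $D$ by finitely many charts in which $\rho$ is the first coordinate. Using a smooth partition of unity and integrating out the second coordinate, we get $I(w)=\int_\R F(t)(t-w)^{-1}\dd t$, where $F$ is supported in a fixed bounded interval and $\|F\|_{C^\alpha}\le C\|f\|_{C^\alpha}$. For $w=u+i\tau$,
\[
I(w)=\int_\R\frac{F(u+t)-F(u)\one_{(-1,1)}(t)}{t-i\tau}\,\dd t+2i\arctan(1/\tau)F(u).
\]
The integrand has norm at most $\|F\|_{C^\alpha}|t|^{\alpha-1}$ for $|t|<1$, and at most $\|F(u+t)\|_1$ for $|t|\ge1$. This proves the bound, and dominated convergence gives the continuous extensions.
\end{proof}

In two dimensions, a quadratic form and the Lebesgue measure scale in the same way. This lets us pass from regular points to critical points.

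\begin{Lemma}\label{le:critical}
If $f\in C^\alpha(\TT^2;\mathfrak S_1)$ vanishes on $Z$, then
\[
\sup_{w\in\CC\setminus[0,8]}\ \Bigl\|\int_{\TT^2}\frac{f(\xi)}{r(\xi)-w}\,\dd\xi\Bigr\|_1<\infty .
\]
\end{Lemma}

\begin{proof}
By continuity it suffices to consider non-real $w$. By a partition of unity and Lemma~\ref{le:regular}, we may assume that $f$ is supported in a small neighbourhood of one point $\zeta\in Z$. In the coordinates $x_i=2\sin\pi(\xi_i-\zeta_i)$ we have
\[
r=r(\zeta)+\rho(x),\qquad\rho(x)=(-1)^{2\zeta_1}x_1^2+(-1)^{2\zeta_2}x_2^2 .
\]
Absorb $r(\zeta)$ into $w$ and the smooth Jacobian into $f$. Now $f\in C^\alpha(\R^2;\mathfrak S_1)$ is supported in the unit disc, and $f(0)=0$.

Choose a smooth function $\chi$, supported in $D=\{\frac12\le|x|\le2\}$, such that $\sum_{n\ge0}\chi(2^nx)=1$ for $0<|x|\le1$. Rescaling each term gives
\[
\int_{\R^2}\frac{f(x)}{\rho(x)-w}\,\dd x
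=\sum_{n\ge0}\int_{\R^2}\frac{\chi(2^nx)f(x)}{\rho(x)-w}\,\dd x
=\sum_{n\ge0}\int_{\R^2}\frac{\chi(x)f(2^{-n}x)}{\rho(x)-4^nw}\,\dd x .
\]
Since $f(0)=0$, we have $\|\chi f(2^{-n}\cdot)\|_{C^\alpha}\le C2^{-n\alpha}$. Since $\nabla\rho\ne0$ on $D$, Lemma~\ref{le:regular} bounds the $n$th term by $C2^{-n\alpha}$, uniformly in $w$. These bounds are summable.
\end{proof}

The projection $p$ is discontinuous at the origin. The factor $\Pi$ takes care of this as well.

\begin{Lemma}\label{le:holder}
The functions $E$ and $pE\Pi$, the latter defined to be $0$ at $\xi=0$, are of class $C^\alpha$ on $\TT^2$ in the operator norm.
\end{Lemma}

\begin{proof}
Summing \eqref{eq:tail} over dyadic shells gives $\sum_{j,\mu}\langle\mu\rangle^{2\alpha}v_j(\mu)<\infty$. Hence
\[
\|E(\xi)-E(\eta)\|^2\le\sum_{j,\mu}v_j(\mu)\bigl|e^{2\pi i(\xi-\eta)\cdot\mu}-1\bigr|^2\le C|\xi-\eta|^{2\alpha}.
\]
In particular $\|E(\xi)\Pi\|\le C|\xi|^\alpha$ by \eqref{eq:Pi}, which is the required estimate for $pE\Pi$ between $\xi$ and $0$. Now let $\xi,\eta\neq0$. The vector $y$ is Lipschitz and $|y(\xi)|\ge4|\xi|$, so
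\[
\|p(\xi)-p(\eta)\|\le C\min\Bigl\{1,\frac{|y(\xi)-y(\eta)|}{|y(\xi)|}\Bigr\}\le C\frac{|\xi-\eta|^\alpha}{|\xi|^\alpha}.
\]
Therefore
\[
\|p(\xi)E(\xi)\Pi-p(\eta)E(\eta)\Pi\|\le\|p(\xi)-p(\eta)\|\,\|E(\xi)\Pi\|+\|E(\xi)-E(\eta)\|\le C|\xi-\eta|^\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:lap}]
For operators $A,B:\mathcal H\to\CC^3$ we have $\|A^*B\|_1\le3\|A\|\|B\|$. So, by Lemma~\ref{le:holder}, the $\mathfrak S_1$-valued functions $f_0$, $f_1$ in \eqref{eq:S} are bounded, and locally of class $C^\alpha$ away from the origin. Let $\lambda\notin\mathcal T$, $z=\lambda+i\tau$ with $\tau>0$, and $w=z^2-m^2$. Then $w\notin[0,8]$.

We first prove that the limit exists. If $\lambda=0$, then $w<-m^2<0$ and \eqref{eq:S} has no singularity. If $\lambda\ne0$, then $w$ tends to $\lambda^2-m^2\notin r(Z)$ from within one half-plane as $\tau\downarrow0$. Take a smooth function $\theta$ equal to $1$ near $Z$, with $r\ne\lambda^2-m^2$ on its support. The integrals of $\theta f_k/(r-w)$ converge because the denominator stays away from zero. The integrals of $(1-\theta)f_k/(r-w)$ converge by Lemma~\ref{le:regular}.

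For the bound, observe that
\[
\Pi f_k\Pi=(E\Pi)^*h_0^k(E\Pi-pE\Pi),\qquad k=0,1,
\]
belongs to $C^\alpha(\TT^2;\mathfrak S_1)$ by Lemma~\ref{le:holder}, and vanishes on $Z$ by \eqref{eq:Pi}. Lemma~\ref{le:critical} gives $\|\Pi S(z)\Pi\|_1\le C(1+|z|)$, and we let $\tau\downarrow0$.
\end{proof}

\section{Eigenvalue asymptotics for the flat band}\label{sec:count}

This section is independent of Section~\ref{sec:thresholds}. Its aim is the following result on $W=GPG$.

\begin{Theorem}\label{th:count}
If \eqref{eq:limit} holds, then $\lim_{s\downarrow0}s^{2/\gamma}n_+(s;W)=\mathcal C$.
\end{Theorem}

For a quadratic form $q$, let $\ind q$ be the largest dimension of a subspace on which $q$ is positive definite. The operators $W=(GP)(GP)^*$ and $PVP=(GP)^*(GP)$ have the same non-zero eigenvalues. So $n_+(s;W)$ is the index of the form of $V-s$ on $\Ran P$. Positive definiteness on a finite-dimensional subspace survives a small perturbation of a basis, so we may replace $\Ran P$ by its dense subspace $\Ran J$. Since $J$ is injective, $n_+(s;W)=\ind q_s$, where
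\begin{equation}\label{eq:form}
q_s[\psi]=\langle(V-s)J\psi,J\psi\rangle=\sum_{\mu\in\Z^2}\Bigl((v_2(\mu)-s)|\nabla_2\psi(\mu)|^2+(v_3(\mu)-s)|\nabla_1\psi(\mu)|^2\Bigr)
\end{equation}
for $\psi\in\ell^2(\Z^2)$. This form couples only nearest neighbours.

Fix an integer $L\ge2$ and partition $\Z^2$ into the squares $Q_\nu=L\nu+\{1,\dots,L\}^2$, $\nu\in\Z^2$. Let $\Sigma$ be the set of lattice points with at least one coordinate divisible by $L$. Let $\mathcal D_\nu$ be the space of functions supported in $Q_\nu\setminus\Sigma$. The compression of $V$ to $J\mathcal D_\nu$ has $(L-1)^2$ eigenvalues, which we denote by $t_{\nu,k}$, with $k\in I_L=\{1,\dots,L-1\}^2$. Put
\[
N_L(s)=\#\{(\nu,k)\in\Z^2\times I_L:t_{\nu,k}>s\}.
\]

\begin{Lemma}\label{le:bracket}
There is a constant $C$, independent of $L$, such that for each $L$ and all sufficiently small $s>0$,
\[
N_L(s)\le n_+(s;W)\le N_L(s)+CL^{-1}s^{-2/\gamma}.
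\]
\end{Lemma}

\begin{proof}
If $\psi\in\mathcal D_\nu$, then $J\psi$ is supported in $Q_\nu$ by \eqref{eq:J}. Hence the restriction of $q_s$ to $\mathcal D=\bigoplus_\nu\mathcal D_\nu$ is the direct sum of its restrictions to the $\mathcal D_\nu$, and has index $N_L(s)$. This gives the lower bound.

By \eqref{eq:limit}, there is $c>0$ such that $v_2(\mu),v_3(\mu)\le(c/|\mu|)^\gamma$ for $\mu\ne0$. Put $M=\lceil cs^{-1/\gamma}/L\rceil$ and
\[
\Lambda=(-ML,ML]^2\cap\Z^2,\qquad\Sigma_0=[-ML,ML]^2\cap\Sigma .
\]
Then $\Lambda$ is a union of squares $Q_\nu$, and $v_2,v_3\le s$ outside $\Lambda$. If $\psi$ vanishes on $\Sigma_0$, then $\one_\Lambda\psi\in\mathcal D$ and $J(\one_\Lambda\psi)=\one_\Lambda J\psi$. The terms of \eqref{eq:form} with $\mu\notin\Lambda$ are non-positive, so
\begin{equation}\label{eq:cut}
q_s[\one_\Lambda\psi]\ge q_s[\psi].
\end{equation}
Let $q_s$ be positive definite on a subspace $\mathcal M$. The functions in $\mathcal M$ that vanish on $\Sigma_0$ form a subspace of codimension at most $\#\Sigma_0$. By \eqref{eq:cut}, multiplication by $\one_\Lambda$ maps it injectively onto a subspace of $\mathcal D$ on which $q_s$ is positive definite. Thus $\dim\mathcal M\le N_L(s)+\#\Sigma_0$. Finally, once $cs^{-1/\gamma}\ge L$,
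\[
\#\Sigma_0\le2(2M+1)(2ML+1)\le18M^2L\le72c^2L^{-1}s^{-2/\gamma}.\qedhere
\]
\end{proof}

\begin{Lemma}\label{le:squares}
For each $L$,
\[
\lim_{s\downarrow0}s^{2/\gamma}N_L(s)=\mathcal C_L:=\frac{\pi}{L^2}\sum_{k\in I_L}\kappa\Bigl(\frac k{2L}\Bigr)^{2/\gamma}.
\]
\end{Lemma}

\begin{proof}
On $\mathcal D_\nu$, the form $\|\nabla_i\psi\|^2$ is that of the discrete Dirichlet Laplacian in the variable $\mu_i$. Both forms, $i=1,2$, are therefore diagonal in the orthogonal basis
\[
\one_{Q_\nu}(\mu)\sin\frac{\pi k_1\mu_1}{L}\sin\frac{\pi k_2\mu_2}{L},\qquad k\in I_L,
\]
with eigenvalues $4\sin^2\frac{\pi k_i}{2L}$. The compression of the constant matrix $\diag(0,\Gamma_2,\Gamma_3)$ to $J\mathcal D_\nu$ has the Rayleigh quotient
\[
\frac{\Gamma_2\|\nabla_2\psi\|^2+\Gamma_3\|\nabla_1\psi\|^2}{\|\nabla_1\psi\|^2+\|\nabla_2\psi\|^2}.
\]
By \eqref{eq:constant}, its eigenvalues are the positive numbers $\kappa_k=\kappa(\frac k{2L})$, $k\in I_L$.

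By \eqref{eq:limit}, $\max_{Q_\nu}\bigl||L\nu|^\gamma v_l-\Gamma_l\bigr|\to0$ as $|\nu|\to\infty$, for $l=2,3$. Label the $t_{\nu,k}$ so that they are ordered in the same way as the $\kappa_k$. The min-max principle then gives
\[
|L\nu|^\gamma t_{\nu,k}\to\kappa_k,\qquad|\nu|\to\infty .
\]
Fix $k$ and $\varepsilon\in(0,1)$. Apart from a finite set independent of $s$, the set $\{\nu:t_{\nu,k}>s\}$ thus lies between the sets of lattice points in the two centred discs of radii $(1\pm\varepsilon)L^{-1}(\kappa_k/s)^{1/\gamma}$. A disc of radius $R$ contains $\pi R^2(1+o(1))$ lattice points as $R\to\infty$. Since $\varepsilon$ is arbitrary,
\[
\lim_{s\downarrow0}s^{2/\gamma}\#\{\nu:t_{\nu,k}>s\}=\pi L^{-2}\kappa_k^{2/\gamma}.
\]
It remains to sum over $k\in I_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}]
By Lemmas~\ref{le:bracket} and~\ref{le:squares}, the lower and upper limits of $s^{2/\gamma}n_+(s;W)$ lie in $[\mathcal C_L,\mathcal C_L+C/L]$ for every $L$. The function $\kappa$ is bounded, continuous away from the origin, and even in each variable. Convergence of Riemann sums of mesh $1/(2L)$ gives
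\[
\lim_{L\to\infty}\mathcal C_L=4\pi\int_{[0,1/2]^2}\kappa(\xi)^{2/\gamma}\,\dd\xi=\mathcal C.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Condition \eqref{eq:limit} with $\gamma>2$ implies \eqref{eq:tail} for $j=2,3$, with $2\beta=\gamma-2$. Corollary~\ref{co:reduction} therefore applies under the hypotheses of either theorem.

\subsection{The bounded part of the SSF}

By \eqref{eq:push}, $\pm\xib(\lambda;H_\pm,H_0)\ge0$. Corollary~\ref{co:reduction} with $\varepsilon=\frac12$ gives
\[
|\xib(\lambda;H_\pm,H_0)|\le n_\pm\Bigl(\frac12;\frac W{\lambda+m}\Bigr)+C\langle\lambda\rangle .
\]
The first term on the right is at most $2\|W\|_1/|\lambda+m|$, which proves Theorem~\ref{th:bounded}. Since $W\ge0$, this term vanishes when $\pm(\lambda+m)<0$. This proves the $O(1)$ statements in \eqref{eq:minus} and \eqref{eq:plus}.

\subsection{The unbounded part of the SSF}

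In the two remaining cases, $s=\pm(\lambda+m)$ is positive and tends to $0$. Corollary~\ref{co:reduction} becomes
\[
n_+\bigl((1+\varepsilon)s;W\bigr)-C/\varepsilon\le\pm\xib(\lambda;H_\pm,H_0)\le n_+\bigl((1-\varepsilon)s;W\bigr)+C/\varepsilon .
\]
By Theorem~\ref{th:count}, the lower and upper limits of $\pm s^{2/\gamma}\xib(\lambda;H_\pm,H_0)$ lie between $(1+\varepsilon)^{-2/\gamma}\mathcal C$ and $(1-\varepsilon)^{-2/\gamma}\mathcal C$. Letting $\varepsilon\downarrow0$ completes the proof of Theorem~\ref{th:main}. \qed

\end{document}
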